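\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\wx}{\mathsf w_{X}}
\newcommand{\pa}{\partial}
\newcommand{\sTh}{{}^{\star}\Theta}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\it #2}\medskip}

\begin{document}

\title{Mimetic-Metric-Torsion with a propagating Axial mode\\ and an inevitable exit from the Phantom regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We replace the constrained Barbero-Immirzi field of mimetic-metric-torsion gravity by the square of the Holst term, keeping the overall quadratic coupling with the mimetic field. Torsion then supplies a cosmological constant $\Lambda$ and a pseudo-scalar of mass $m$. With the dark matter normalized at early times, we prove that the effective dark energy starts as a phantom and crosses to $\wx>-1$ in a finite time, which is the direction preferred by DESI. This holds for every mass and every non-zero initial amplitude, with the full back-reaction included. For $m^2\geq 9\Lambda$ and any amplitude, we prove that the mimetic density stays positive for ever and that the expansion tends to de Sitter. There is then no ghost or gradient instability. The crossing precedes the equality of dark energy and matter, and at the crossing the dark energy density exceeds $\Lambda$ by a fraction between $1/[6(1+\gamma_i^2)]$ and $1/(1+\gamma_i^2)$, where $\gamma_i$ is the initial value of the induced Barbero-Immirzi field. The dark matter feels no fifth force.

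\medskip\noindent{\bf Keywords:} Torsion; Mimetic gravity; Dark energy theory; Phantom crossing
\end{abstract}

\section{Introduction}

Mimetic gravity \cite{CM} turns the conformal mode of the metric into an irrotational dust, which can serve as dark matter (DM). With a potential for the mimetic field $\phi$, the dust still moves on geodesics but acquires a pressure. It can then reproduce a prescribed dark energy (DE) history, including a crossing of the phantom barrier $\wx=-1$ \cite{LSV,CMV}. That history is, however, put in through the potential. In the mimetic-metric-torsion (MMT) theory of Chothe, Dutta and Sur \cite{CDS}, the potential comes from a coupling $\beta(\phi)$ with torsion, and $\beta\propto\phi^2$ gives $\Lambda$CDM.

Sur, Dutta and Chothe (henceforth SDC \cite{SDC}) added the Holst term, and tied its Barbero-Immirzi (BI) field $\gamma$ to $\phi$ by a Lagrange multiplier imposing $\phi=s\gamma^2$. Working to linear order in $s$, they found a crossing from $\wx>-1$ to $\wx<-1$, with a present deviation $|1+\wx|\lesssim 1.2\times10^{-3}$ for their fiducial coupling. There are three reasons to go further. First, the DESI data prefer a much larger effect in the opposite direction \cite{DESI1,DESI2}. Second, a crossing depends on how much of the dark sector is counted as DM \cite{Kunz}. The cosmic microwave background fixes this amount at early times, and with that choice the SDC model does not cross at all (section \ref{sec:cross}). Third, the $(\Box\phi)^2$ term of their action brings a ghost or a gradient instability \cite{IRS,FGM}, which they propose to remove by further couplings.

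Outside MMT gravity, stable crossings in the DESI direction have been constructed with vector fields or kinetic braiding \cite{Tsu,PT,CL}, and apparent ones with a kinetic coupling of two scalars \cite{KMIX}. The mechanism closest to ours is the energy exchange between quintessence and DM particles of varying mass \cite{DCK,LNR,AKW}. There the crossing depends on a suitable choice of potential, coupling and initial state \cite{AKW}. Sapone and Arratia \cite{SA} have also shown that in such models a crossing requires a minimum fifth force on the DM, whatever the potential.

Here we obtain a crossing in the DESI direction which is forced by the field equations and involves no fifth force. We alter the SDC action as follows:
\begin{enumerate}
\item The linear Holst term, the BI field and its constraint are replaced by the square of the Holst term. This square is known to propagate a pseudo-scalar \cite{HNZ,BJMT,PS}, which is equivalent to a dynamical BI field \cite{TY} with a potential and has been used for inflation \cite{DOP}.
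\item The coupling $\beta\propto\phi^2$ multiplies the whole torsional Lagrangian, as in SDC. It therefore multiplies both the kinetic and the potential term of the pseudo-scalar. This is what produces the crossing.
\item The $(\Box\phi)^2$ term is dropped.
\end{enumerate}
The ingredients are thus known. What is new, to our knowledge, is their combination and the non-perturbative results proved for it.

We eliminate the torsion in section \ref{sec:form}. In section \ref{sec:cosm} we prove that the crossing occurs for all parameters (Result I). In section \ref{sec:viable} we prove that one condition on the mass keeps the mimetic density positive at all times, for every initial amplitude (Result II). In section \ref{sec:extent} we bound the size and the epoch of the effect (Result III), and exhibit a family that crosses at low red-shift and is non-phantom today (Result IV). We conclude in section \ref{sec:concl} and treat the perturbations in the Appendix. The signature is $(-,+,+,+)$ and $8\pi G_N=1$.

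\section{General formalism}\label{sec:form}

Let $\cT_\mu$, $\cA_\mu$ and $\cQ^\alpha{}_{\mu\nu}$ be the trace, axial and tensor modes of torsion. The torsional part of the Riemann-Cartan curvature scalar and the Holst term are \cite{SDC}
\begin{align}
\Theta&=-2\nabla_\mu\cT^\mu-\tfrac23\cT_\mu\cT^\mu+\tfrac1{24}\cA_\mu\cA^\mu+\tfrac12\cQ_{\alpha\mu\nu}\cQ^{\alpha\mu\nu},\\
\sTh&=-\nabla_\mu\cA^\mu-\tfrac23\cT_\mu\cA^\mu+\tfrac12\epsilon^{\alpha\beta\gamma\delta}\cQ^\mu{}_{\alpha\beta}\cQ_{\mu\gamma\delta}.
\end{align}
With $X=-g^{\mu\nu}\pa_\mu\phi\,\pa_\nu\phi$ and positive constants $\Lambda$ and $m$, our action is
\begin{equation}\label{action}
S=S^{(m)}+\frac12\int d^4x\sqrt{-g}\left[R+\lambda(X-1)+\beta(\phi)\left\{\Theta+\frac{(\sTh)^2}{24m^2}\right\}\right],\qquad \beta=\frac{\Lambda\phi^2}{3}.
\end{equation}
It is even under parity. It contains only the physical metric and torsion, so it keeps the invariance under conformal and Cartan transformations of the fiducial fields \cite{CDS}. As in SDC, the matter action $S^{(m)}$ does not source torsion.

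The squared term is equivalent to $\frac12\xi\,\sTh-\frac32m^2\xi^2$, with an auxiliary pseudo-scalar $\xi=\sTh/(6m^2)$. Hence $\gamma=1/\xi$ is an induced BI field. Put $L_\mu=\pa_\mu\ln\beta$. After an integration by parts, the braces in (\ref{action}) become
\begin{equation}\label{braces}
2L\cdot\cT-\tfrac23\cT\cdot\cT+\tfrac1{24}\cA\cdot\cA+\tfrac12(\xi L+\pa\xi)\cdot\cA-\tfrac13\xi\,\cT\cdot\cA+\tfrac12\cQ\cdot(1+\xi\star)\cQ-\tfrac32m^2\xi^2 .
\end{equation}
Here $\star$ dualizes the antisymmetric pair of indices. It maps the tensor mode to itself and has $\star^2=-1$, so $1+\xi\star$ is invertible and $\cQ=0$. The vector modes obey $\cT=\frac32L-\frac14\xi\cA$ and $(1+\xi^2)\cA=-6\,\pa\xi$. Writing $\xi=\sinh\chi$, we get
\begin{equation}\label{torsion}
\cT_\mu=\tfrac32\,\pa_\mu\ln(\beta\cosh\chi),\qquad \cA_\mu=-\frac{6\,\pa_\mu\chi}{\cosh\chi},
\end{equation}
and (\ref{braces}) reduces to $\frac32[L\cdot L-(\pa\chi)^2-m^2\sinh^2\chi]$. Since $\frac32\beta L\cdot L=-2\Lambda X$, setting $\rho^{(c)}=\lambda-2\Lambda$ gives
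\begin{equation}\label{reduced}
S=S^{(m)}+\int d^4x\sqrt{-g}\left[\frac R2+\frac{\rho^{(c)}}2(X-1)-\Lambda-B(\phi)\left\{\tfrac12(\pa\chi)^2+m^2V(\chi)\right\}\right],
\end{equation}
where
\begin{equation}\label{BV}
B=\tfrac12\Lambda\phi^2,\qquad V=\tfrac12\sinh^2\chi .
\end{equation}
This is Einstein gravity with a cosmological constant, a scalar $\chi$ with a positive kinetic term, and a dust of density $\rho^{(c)}$ and velocity $n_\mu=-\pa_\mu\phi$. The scalar equations are $X=1$ and
\begin{equation}\label{eom}
\nabla_\mu(B\,\pa^\mu\chi)=Bm^2V_\chi,\qquad \nabla_\mu(\rho^{(c)}n^\mu)=-B_\phi\left\{\tfrac12(\pa\chi)^2+m^2V\right\}.
\end{equation}
The dust exchanges energy with $\chi$. Its acceleration is nevertheless $n^\nu\nabla_\nu n_\mu=-\frac12\pa_\mu X=0$, as in \cite{LSV}. In every solution the DM thus follows the metric geodesics, and there is no fifth force.

\section{MMT Cosmological evolution with the squared Holst term}\label{sec:cosm}

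\subsection{Cosmological equations}

Take a spatially flat Friedmann-Robertson-Walker (FRW) universe with baryonic dust. As in SDC, we identify $\phi$ with the time $t$ elapsed since the big bang. Let a prime denote $d/dx$, and define
\begin{gather}
x=mt,\qquad \eps=\frac{3\Lambda}{4m^2},\qquad y\propto a^{3/2},\qquad q=\frac{xy'}{y}=\tfrac32Ht,\qquad A=\frac{1+q}{x},\\
k=\tfrac14x^2\chi'^2,\qquad v=\tfrac12x^2V,\qquad F=v-k,\qquad G=y^2F,\qquad E=y^2(k+v).
\end{gather}
Thus $\Lambda k$ and $\Lambda v$ are the kinetic and potential energy densities of $\chi$, and the total pressure is $-\Lambda(1+F)$. Write the total dust density as $\Lambda M/(\eps y^2)$. The field equations are then
\begin{gather}
y''=\eps(1+F)\,y,\qquad \chi''+2A\chi'+V_\chi=0,\label{sys}\\
y'^2=M+\eps(y^2+E),\qquad M'=-\frac{2\eps G}{x}.\label{fried}
\end{gather}
They imply
\begin{equation}\label{Eh}
E'=2AG,\qquad (y'/y)'=-M/y^2-2\eps k .
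\end{equation}

We study the {\it regular} solutions, for which $y/x\to1$ and $\chi\to\chi_i$ as $x\to0$. The first condition normalizes $y$ so that $M(0)=1$. The second discards the mode $\chi\propto x^{-3}$, which would dominate the early universe. Each $\chi_i$ gives one such solution, because the system
\[
y=x+\eps\int_0^x(x-s)(1+F)\,y\,ds,\qquad \chi=\chi_i-\int_0^x\frac{ds}{s^2y^2}\int_0^s\tilde s^2y^2V_\chi\,d\tilde s
\]
is a contraction for small $x$. The value $\chi_i=0$ gives $\Lambda$CDM. Otherwise we may take $\chi_i>0$ by reflection. Since $(x^2y^2\chi')'=-x^2y^2V_\chi$, we then have $\chi'<0$ up to and including the first zero of $\chi$.

The effective DE density $\rho_X$ is what remains of $3H^2$ after subtracting a conserved dust with the early-time normalization $M=1$ (cf.\ \cite{SA}). Set
\begin{equation}\label{rhoX}
\varrho=\frac{\rho_X}{\Lambda}=\frac{y'^2-1}{\eps y^2},\qquad d=(1+\wx)\varrho=\varrho-1-F,\qquad \Omega_X=\frac{\rho_X}{3H^2}=1-\frac1{y'^2}.
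\end{equation}
By (\ref{sys}) and (\ref{Eh}),
\begin{equation}\label{avg}
\varrho'=-\frac{2q}{x}\,d,\qquad y^2(\varrho-1)=\int_0^xF\,(y^2)'\,ds=\int_0^x\frac{q}{1+q}\,E'\,ds .
\end{equation}
So $\varrho-1$ is the average of $F$ over the past growth of the volume. The DE is phantom when $F$ exceeds this average.

\subsection{Super-acceleration and its termination}\label{sec:cross}

Equations (\ref{rhoX}) and (\ref{avg}) give $(y^2d)'=-y^2F'$. This holds for any model with total pressure $-\Lambda(1+F)$, and a different dust subtraction only adds a constant to $y^2d$. In the SDC model $F=-s/[16(t+s)]$ with $s>0$, so $y^2d$ strictly decreases. With the early-time normalization $y^2d$ starts from zero, and that model is phantom at all times. With any other normalization it can only enter the phantom regime.

The action (\ref{action}) behaves differently, for a reason that does not depend on the form (\ref{BV}) of $V$.

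\result{I}{Let $V$ be real analytic, with $V(0)=0$, $V_{\chi\chi}(0)>0$ and $\chi V_\chi>0$ for $\chi\neq0$. For every $\eps>0$ and $\chi_i\neq0$ there is a finite $x_C$ such that the regular solution has $\wx<-1$ on $(0,x_C)$, except possibly at finitely many points where $\wx=-1$, and $\wx>-1$ just after $x_C$. On $(0,x_C]$ one has $\varrho>1$, $\chi\neq0$ and $v>3k$.}

Near $x=0$ we have $F=\frac12V(\chi_i)x^2+O(x^4)$. Then (\ref{avg}) gives
\begin{equation}\label{early}
\varrho-1=\tfrac14V(\chi_i)x^2+O(x^4),\qquad d=-\tfrac14V(\chi_i)x^2+O(x^4).
\end{equation}
Let $(0,x_C)$ be the largest interval on which the solution exists with $y'>0$ and $d\leq0$. On it $\varrho$ is non-decreasing, so
\begin{equation}\label{phantom}
v\geq F\geq\varrho-1>0,\qquad y'>1 .
\end{equation}
Hence $0<\chi\leq\chi_i$ and $k<v\leq\frac12x^2V(\chi_i)$. The solution therefore cannot break down at a finite $x_C$.

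Suppose $x_C=\infty$. By (\ref{phantom}), $v\geq\varrho(1)-1>0$ for $x\geq1$. Also $(y'/y)^2=y^{-2}+\eps\varrho\leq1+\eps(1+v)$ there, so $1+2q\leq C_2\,x\sqrt v$ for a constant $C_2$. The assumptions on $V$ give $V_\chi\geq{\rm const}\cdot\sqrt V$ on $[0,\chi_i]$, that is, $x^2V_\chi\geq C_1x\sqrt v$ with $C_1>0$. The positive function $u=-x\chi'$ thus obeys
\[
u'=\frac{x^2V_\chi-(1+2q)u}{x}\geq\sqrt v\,(C_1-C_2u).
\]
It follows that $u\geq\min\{u(1),C_1/C_2\}$ for $x\geq1$. But then $\chi=\chi(1)-\int_1^xu\,ds/s$ becomes negative, a contradiction.

So $x_C$ is finite, and $d$ takes positive values arbitrarily close to its right. As $d$ is analytic for $x>0$ and negative near $0$, its zeros in $(0,x_C]$ are finite in number and $d>0$ just after $x_C$. Finally, on $(0,x_C]$ we have $y''>0$, hence $q>1$, and also $E'>0$. The last form of (\ref{avg}) gives $v-k\geq\varrho-1>\frac12(k+v)$, which is $v>3k$. This proves Result I.

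The mechanism is simple. While $\chi$ is frozen, the factor $\phi^2$ makes its energy grow at the expense of the dust, and this appears as phantom DE. The growth must stop once $\chi$ rolls. At early times $\varrho-1=O(t^2)$ and $1-M=O(t^4)$, so $\Lambda$CDM is recovered with no further condition. Adding radiation changes the coefficients in (\ref{early}) but not their signs, and the argument for a finite $x_C$ goes through as before.

\section{Viable MMT Cosmology at all times}\label{sec:viable}

The energy taken from the dust must not exhaust it, since a negative $\rho^{(c)}$ is a ghost \cite{Barv,GKMS}. Let $b\simeq0.16$ be the primordial baryon fraction of the dust \cite{Planck}. Then $\rho^{(c)}=\Lambda(M-b)/(\eps y^2)$, and we need $M>b$. From now on $V=\frac12\sinh^2\chi$, and we write
\[
\tau=\tanh\chi,\qquad \tau_i^2=\tanh^2\chi_i=\frac1{1+\gamma_i^2}<1 .
\]

\result{II}{Let $m^2\geq9\Lambda$, i.e.\ $\eps\leq\frac1{12}$. For every $\chi_i\neq0$ the regular solution exists and expands for all $t>0$, with
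\begin{equation}\label{Mbound}
M>1-8\eps\tau_i^2=1-\frac{6\Lambda}{m^2(1+\gamma_i^2)}>\frac13,\qquad \varrho>\frac19 .
\end{equation}
In particular $\rho^{(c)}>0$ at all times if $b\leq\frac13$. As $t\to\infty$, $3H^2\to\Lambda$ and $\wx\to-1$.}

We first control the solution until $\chi$ reaches zero, and then bound all the later oscillations at once.

\subsection{The first descent of the pseudo-scalar}\label{sec:descent}

While $\chi>0$, define
\[
r=x\sinh\chi,\quad c=x\cosh\chi,\quad u=-x\chi',\quad \theta=\frac ur,\quad \omega=\frac uc,\quad \ell=-\frac{\tau'}{\tau}=\frac{x\theta}{c},\quad \eta=\frac{x^2}5 .
\]
Then $v=r^2/4$, $k=u^2/4$ and $\theta^2=k/v$. The functions $r,c,u,\theta,\omega,\ell$ all vanish at $x=0$. From (\ref{sys}),
\begin{gather}
xu'=rc-(1+2q)u,\qquad xr'=r-cu,\qquad xc'=c-ru,\label{urc}\\
x\theta'=c(1+\theta^2)-2(1+q)\theta,\qquad x\omega'=r(1+\omega^2)-2(1+q)\omega,\label{thom}\\
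\ell'=1+2\omega^2+\ell^2-2A\ell.\label{ell}
\end{gather}
Consider the largest interval $(0,x_1)$ on which $\chi>0$ and $1<q<1+x^2/10$. It is non-empty, since $q=1+\eps x^2/3+O(x^4)$. The following estimates hold on it.

\medskip\noindent(a) {\it Decay of the amplitude.} For $\Delta=\ell-x/5$, equation (\ref{ell}) and the upper bound on $q$ give $\Delta'>(\ell+x/5-2A)\Delta$. The coefficient is $-4/x+O(x)$ and $\Delta(0)=0$, so an integrating factor shows that $\Delta>0$. Therefore
\begin{equation}\label{decay}
\theta>\frac c5\geq\frac x5,\qquad \tau\leq\tau_ie^{-\eta/2},\qquad \sinh^2\chi\leq\frac{\tau_i^2}{e^\eta-1}.
\end{equation}
In particular,
\begin{equation}\label{rc}
r^2\leq5\tau_i^2,\qquad rc=\frac{x^2\tau}{1-\tau^2}\leq5\tau_i\,\frac{\eta/2}{\sinh(\eta/2)}\leq5\tau_i .
\end{equation}

\noindent(b) {\it The velocity.} Since $xu'\leq rc-3u$, we get $u\leq\frac53\tau_i$. Next, $x(rc)'=2rc-u(r^2+c^2)\leq2rc(1-u)$. At a point where $rc+3u=9$, (\ref{rc}) forces $\frac43\leq u\leq3$, and there
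\[
x(rc+3u)'\leq rc\,(5-2u)-9u=6u^2-42u+45<0 .
\]
So $rc+3u$ never reaches $9$. Hence $xu'<9-6u$ and $u<\frac32$. Together,
\begin{equation}\label{kbound}
k\leq\tfrac{25}{36}\tau_i^2,\qquad k<\tfrac9{16}.
\end{equation}

\noindent(c) {\it The expansion.} From $\theta>r/5$ and $r^2\leq5$ we get $F\leq\frac14r^2(1-r^2/25)\leq1$. With (\ref{kbound}), this gives $0<y''\leq2\eps y$. In general, $y''\leq C\eps y$ implies $q\leq\sqrt{C\eps}\,x\coth(\sqrt{C\eps}\,x)\leq1+C\eps x^2/3$. So
\begin{equation}\label{qy}
1<q\leq1+\frac{x^2}{18},\qquad x^2<y^2\leq x^2e^{x^2/18}.
\end{equation}
The upper bound on $q$ is stronger than the one assumed, and $xy'-y$ strictly increases. The interval can therefore end only at a zero of $\chi$, where $\theta$ and $\ell$ diverge.

\medskip\noindent(d) {\it The duration.} At a point where $\omega^2=\frac35$, the inequality $r\leq c=u/\omega<3/(2\omega)$ gives $r(1+\omega^2)<4\omega$, so $\omega'<0$ by (\ref{thom}). Thus $\omega^2<\frac35$, and (\ref{ell}) gives
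\begin{equation}\label{sturm}
\ell'\leq\nu^2+\ell^2-4\ell/x
\end{equation}
with $\nu^2=\frac{11}5$. The corresponding equality is solved by $\nu j_2(\nu x)/j_1(\nu x)$, where $j_n$ are the spherical Bessel functions. This solution bounds $\ell$ from above, and is finite before the first zero $4.4934\ldots$ of $j_1$. Hence $x_1>4.4934/\nu>3$.

On the other hand, (\ref{thom}) gives $(\arctan\theta)'\geq1-A\geq\frac5{18}$ for $4\leq x\leq9$, and $\theta(4)>\frac45$. Since $\arctan\frac45+\frac{25}{18}>\frac\pi2$, we conclude that
\begin{equation}\label{x1}
3<x_1<9,\qquad x_1(1-A_1)\geq x_1-2-\frac{x_1^2}{18}>\frac12,\qquad\text{where } A_1=A(x_1).
\end{equation}

\noindent(e) {\it The sign of $G$.} Let $x_*$ be the last point before $x_1$ at which $\theta=1$, so that $G<0$ on $(x_*,x_1]$. At any point with $\theta=1$ we have $x\theta'=2(c-1-q)\geq2(x-2-x^2/18)$, which is positive for $\frac73\leq x\leq9$. So $\theta$ cannot return to $1$ from above in that range. Before $x_*$, therefore, $G$ can be negative only for $x<\frac73$.

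\medskip\noindent(f) {\it The comoving potential energy.} Put $P=y^2v$. By (\ref{decay}) and (\ref{qy}),
\[
P\left(1+\tfrac23\sinh^2\chi\right)\leq\tfrac{25}4\tau_i^2\,\Phi(\eta),\qquad \Phi=\left[\frac{\eta/2}{\sinh(\eta/2)}\right]^2e^{5\eta/18}\left(1-\tfrac13e^{-\eta}\right).
\]
Each factor of $\Phi$ is log-concave. The derivative of $\ln\Phi$ is $2/\eta-\coth(\eta/2)+\frac5{18}+1/(3e^\eta-1)$. It lies in $(0,0.013)$ at $\eta=2$ and is negative at $\eta=2.1$. As $\ln\Phi(2)<0.1866$, we have $\ln\Phi<0.188$ everywhere. Hence
\begin{equation}\label{Pbound}
P\left(1+\tfrac23\sinh^2\chi\right)<7.55\,\tau_i^2 .
\end{equation}

\subsection{Parametric bound on the loss of dark matter}

\noindent{\it Up to $x_1$.} Equations (\ref{fried}) and (\ref{Eh}) give $(M+\frac12\eps E)'=\eps(q-1)G/x$. Using (e), (\ref{kbound}), (\ref{qy}) and $G\geq-y^2k$, we find for $x\leq x_*$
\begin{equation}\label{Mearly}
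M\geq1-\tfrac12\eps E-\eps\,\tfrac{25}{36}\tau_i^2\,e^{49/162}\int_0^{7/3}\frac{s^3}{18}\,ds>1-\eps\left(\tfrac12E+0.4\,\tau_i^2\right).
\end{equation}
The maximum of $E$ on $(0,x]$ is attained where $E'\geq0$. There $k\leq v$, so $E\leq2P$. By (\ref{Pbound}), $M>1-8\eps\tau_i^2$ on $(0,x_*]$. The same holds on $[x_*,x_1]$, where $M$ increases. In particular $A$ decreases on $(0,x_1]$, by (\ref{Eh}).

\medskip\noindent{\it The oscillations.} We use a modified energy, in the manner of the Sonin-P\'olya theorem. Let $N=\frac12x^2y^2\chi\chi'$. The inequalities $|\tanh\chi|\leq|\chi|\leq|\sinh\chi|$ give, for all $x$,
\begin{equation}\label{virial}
|N|\leq E,\qquad N'=\tfrac12x^2y^2\left(\chi'^2-\chi\sinh\chi\cosh\chi\right)\leq-2G .
\end{equation}
Also $N(x_1)=0$. At $x_*$ we have $E_*=2P_*$ and $N_*=-\sigma E_*$, where $\sigma=\chi_*/\sinh\chi_*$ satisfies $0<1-\sigma\leq\frac16\sinh^2\chi_*$.

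On $[x_*,x_1]$ we have $G\leq0$ and $A\geq A_1$. Therefore $(E+A_1N)'\leq2(A-A_1)G\leq0$ and $M'\geq-2\eps G/x_1\geq\eps N'/x_1$. Integrating,
\begin{equation}\label{atx1}
E(x_1)\leq(1-\sigma A_1)E_*,\qquad M(x_1)\geq M_*+\frac{\eps\sigma E_*}{x_1}.
\end{equation}

Continue beyond $x_1$ for as long as $M>0$. Then $y'>0$ by (\ref{fried}), $A$ decreases, and $0<A\leq A_1<1$. The function $J=E+AN$ satisfies $J\geq(1-A)E$ and
\[
J'\leq A'N\leq-\frac{A'J}{1-A}.
\]
So $J/(1-A)$ does not increase, and
\begin{equation}\label{Ebar}
E\leq\bar E:=\frac{1-\sigma A_1}{1-A_1}\,E_* .
\end{equation}
Integrating $M'\geq\eps N'/x$ by parts gives
\[
M\geq M(x_1)+\eps\left[\frac Nx+\int_{x_1}^x\frac N{s^2}\,ds\right]\geq M(x_1)-\frac{\eps\bar E}{x_1}.
\]
We now apply (\ref{atx1}), (\ref{x1}), (\ref{Mearly}) and (\ref{Pbound}) in turn:
\[
M\geq M_*-\frac{\eps(1-\sigma)E_*}{x_1(1-A_1)}>1-\eps\left[P_*\left(1+\tfrac23\sinh^2\chi_*\right)+0.4\,\tau_i^2\right]>1-8\eps\tau_i^2 .
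\]
Thus $M$ never approaches zero. The bound (\ref{Ebar}) then persists, and the solution is global.

On $(0,x_1]$, the average (\ref{avg}) and $F>-\frac9{16}$ give $\varrho>\frac7{16}$. Later $y>x_1>3$, so $\varrho-1=(M-1+\eps E)/(\eps y^2)>-\frac89$. Finally $y'\geq\sqrt\eps\,y$ by (\ref{fried}), so $y\to\infty$ and $|F|\leq\bar E/y^2\to0$. By (\ref{avg}), $\varrho\to1$, whence $\wx\to-1$ and $3H^2\to\Lambda$. This proves Result II.

\section{Torsion parameters and the extent of the Phantom regime}\label{sec:extent}

By (\ref{torsion}), the torsion parameters during the first descent are
\[
\cT^2\equiv-\cT_\mu\cT^\mu=\frac9{t^2}\left(1-\frac{\tau u}2\right)^2,\qquad \cA^2\equiv-\cA_\mu\cA^\mu=\frac{36\,m^2\theta^2}{1+\gamma^2}.
\]
The crossing takes place when the axial mode reaches a narrow window, and its size is fixed by $\gamma_i$ to within a constant factor.

\result{III}{Let $m^2\geq9\Lambda$ and $\chi_i\neq0$. At the crossing, $9m^2<(1+\gamma^2)\cA^2<12m^2$ and
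\begin{equation}\label{peak}
\frac1{6(1+\gamma_i^2)}<\frac{\rho_X}{\Lambda}-1<\frac1{1+\gamma_i^2}.
\end{equation}
At some earlier time $\wx<-1-1/[18(1+\gamma_i^2)]$. Up to the crossing, $\Omega_X<\tanh^2\sqrt{8.6\,\eps}<0.48$.}

Since $x_C<x_1$, section \ref{sec:descent} applies. On $(0,x_C]$, Result I gives $\theta^2<\frac13$, so $x^2<\frac{25}3$ and $\bar q:=1+x^2/18<\frac32$. As $E'>0$ there, (\ref{avg}) gives
\begin{equation}\label{sandwich}
\tfrac12\,v(1+\theta^2)<\varrho-1\leq\frac{\bar q}{1+\bar q}\,v(1+\theta^2).
\end{equation}
At $x_C$ we have $\varrho-1=v(1-\theta^2)$, so $\theta^2\geq1/(1+2\bar q)>\frac14$. This gives the window for $\cA^2$. With $v\leq\frac54\tau_i^2$ it also gives the upper bound in (\ref{peak}).

Let $x_h<x_C$ be the first point where $\theta=\frac12$. Before it, (\ref{ell}) gives $\ell'+4\ell/x\leq1+\theta^2(1+\tau^2)\leq\frac32$, so $\ell\leq\frac3{10}x$. Using $x\leq c$, we obtain on $(0,x_h]$
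\[
\theta\leq\tfrac3{10}c,\qquad v=\tfrac14c^2\tau^2\geq\tfrac14c^2e^{-3c^2/10}\,\tau_i^2 .
\]
In particular $c(x_h)\geq\frac53$, so $c$ takes the values $1$ and $\frac53$ in this interval.
\begin{itemize}
\item Where $c=\frac53$ we have $\theta>\frac13$. Then (\ref{sandwich}) gives $\varrho-1>\frac59\cdot\frac{25}{36}e^{-5/6}\tau_i^2>\frac16\tau_i^2$. Since $\varrho$ does not decrease before $x_C$, (\ref{peak}) follows.
\item Where $c=1$ we have $\theta\leq0.3$, $\bar q\leq\frac{19}{18}$ and $0.185\,\tau_i^2<v<\frac14$. Hence $\varrho-1<0.56\,v$ and $F\geq0.91\,v$. So $1+\wx<-0.35\,v/1.14<-\tau_i^2/18$.
\end{itemize}

For the epoch, use $x^2=c^2-4v<25\theta^2-4v$ and $\theta^2<\frac13$ at $x_C$:
\[
\varrho_Cx_C^2<\left[1+v(1-\theta^2)\right](25\theta^2-4v)<\tfrac{25}3+\tfrac{14}9v-\tfrac83v^2<8.6 .
\]
On $(0,x_C]$ we have $y'^2\leq1+\eps\varrho_Cy^2$, and hence $y'\leq\cosh(\sqrt{\eps\varrho_C}\,x)$. Thus $y'^2<\cosh^2\sqrt{8.6\,\eps}<1.91$, and (\ref{rhoX}) completes the proof of Result III.

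\medskip
The crossing therefore lies in our past throughout the domain $m^2\geq9\Lambda$. Later oscillations of $\chi$ could bring $\wx$ back below $-1$, so its present value needs a separate argument. We define the present epoch $x_0$ as the first at which $\Omega_X=0.6889$, the Planck value \cite{Planck} used by SDC.

\result{IV}{Let $m^2=9\Lambda$ and $1\leq|\gamma_i|<\infty$. Then the crossing red-shift satisfies $0.2<z_C<1.6$, and $\wx>-1$ at the present epoch.}

Here $\eps=\frac1{12}$, $\tau_i^2\leq\frac12$ and $M>\frac23$. On the first descent, (\ref{decay}) gives $r^2\leq5\eta/(2e^\eta-1)$. Now $2e^\eta-1>4.3\,\eta$, as one checks at the minimum $e^\eta=2.15$ of the difference. Also $\eta e^{-0.28\eta}+e^{-\eta}<2$, as one sees by treating $\eta\leq1$ and $\eta\geq1$ separately. Therefore
\[
r^2<1.163,\qquad F<0.291,\qquad r<\sqrt5\,e^{-0.36\eta}.
\]
With $r<1.08$, (\ref{thom}) gives $\omega'<0$ at $\omega=0.295$, so $\omega<0.295$. Then (\ref{sturm}) holds with $\nu^2=1.175$, and $x_1>4.14$. The comparison in (c), with $C=1.291$, gives $qy^2/x^2<e^{0.36\eta}$. By (\ref{Eh}) and (\ref{urc}),
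\[
x\left(\ln\frac qc\right)'\leq r\omega-\frac{Mx^2}{qy^2}<\left(0.295\sqrt5-\tfrac23\right)e^{-0.36\eta}<0 .
\]
So $q/c$ decreases. Moreover, (\ref{urc}) gives $(\frac12y^2ru)'=2cG/x$, while $[y^2(\varrho-1)]'=2qG/x$. An integration by parts yields $\varrho-1>qru/(2c)=2vq\theta/c$. Using (\ref{decay}), we find on the whole first descent
\begin{equation}\label{today}
1<\varrho<1.291,\qquad d>v\left(\frac{2q}5+\frac{x^2}{25}-1\right).
\end{equation}

The bounds on $\varrho$ give $\cosh(\sqrt\eps\,x)<y'<\cosh(\sqrt{1.291\,\eps}\,x)$. Since $\tanh^{-1}\sqrt{0.6889}=1.1881\ldots$, it follows that $3.62<x_0<4.12<x_1$. Also $q^2=\eps\varrho x^2/\Omega_X$, so $q(x_0)>1.25$. The bracket in (\ref{today}) then exceeds $0.5+0.52-1>0$, and $\wx(x_0)>-1$.

Lastly, $(1+z_C)^3=y_0^2/y_C^2$, with $y^2=12(y'^2-1)/\varrho$. This gives $20.5<y_0^2<26.6$ and $y_C^2<11$. In addition $y_C^2>x_h^2>\frac{25}9-1.163>1.6$. Hence $1.86<(1+z_C)^3<16.7$, which proves Result IV.

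\section{Conclusion}\label{sec:concl}

With the Holst term squared, the quadratic MMT coupling forces an early phantom regime and then an exit from it. This needs no constraint on the BI field and no expansion about $\Lambda$CDM, and it holds with the DM normalized at early times. The single condition $m^2\geq9\Lambda$ keeps the mimetic density positive for all time and for every initial amplitude. The effect is not perturbatively small: for $|\gamma_i|=1$, Result III guarantees a DE excess above $8\%$ and values $\wx<-1.027$. The total energy-momentum tensor meanwhile obeys the dominant energy condition, being a sum of terms that do.

The minimum fifth force of \cite{SA} is avoided because the energy exchange does not act through a particle mass. The minimum loss of DM derived there follows from energy conservation alone, and it applies here too. Equation (\ref{Mbound}) bounds that loss from above. Its imprint on lensing and on the growth of structure should provide a direct test of the model.

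Several questions remain open. We have proved the qualitative pattern preferred by DESI, but have not fitted the model to data. A crossing at low red-shift requires $m$ to be a few times $H_0$, which we do not explain. The threshold $9\Lambda$ is sufficient and is not claimed to be optimal, and further crossings after $x_C$ are not excluded. Away from FRW, $\cT_\mu$ is not parallel to $\pa_\mu\phi$, so the dust geodesics need not be auto-parallels. Finally, the stability results concern the FRW solutions and their linear perturbations. The dust has zero sound speed, and we have not addressed its caustics or the sign of its density in deep non-linear voids.

\appendix
\section*{Appendix: Absence of ghost and gradient instabilities}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

On a space-like slice with metric $h_{ij}$, the scalars in (\ref{reduced}) contribute to the Hamiltonian constraint the density
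\[
\pi_\phi\sqrt{1+|D\phi|^2}+\frac{\pi_\chi^2}{2B\sqrt h}+\sqrt h\left[\Lambda+B\left(\tfrac12|D\chi|^2+m^2V\right)\right],\qquad \pi_\phi=\sqrt h\,\rho^{(c)}\sqrt{1+|D\phi|^2}.
\]
Every term is non-negative when $\rho^{(c)}>0$. This is the no-ghost condition of mimetic gravity \cite{Barv,GKMS}, and Result II establishes it at all times. Gravity is Einsteinian and there is no linear anisotropic stress. The vector and tensor perturbations therefore obey their usual equations, and gravitational waves are luminal.

For the scalar perturbations, use $\phi$ as time and coordinates comoving with the mimetic dust. This gauge is synchronous, because $X=1$. Let $\cK=\nabla_\mu n^\mu$, let $\rho$ be the total dust density, and let $\rho^{(b)}$ and $\vartheta$ be the density and the peculiar velocity divergence of the baryons. For comoving wave number $\kappa$, linearizing (\ref{eom}), the Raychaudhuri equation and the baryon equations gives
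\begin{align}
&\delta\ddot\chi+\left(3H+\frac2t\right)\delta\dot\chi+\left(\frac{\kappa^2}{a^2}+m^2V_{\chi\chi}\right)\delta\chi+\dot\chi\,\delta\cK=0,\\
&\delta\dot\cK+2H\delta\cK=-\tfrac12\delta\rho-B\left(2\dot\chi\,\delta\dot\chi-m^2V_\chi\delta\chi\right),\\
&\delta\dot\rho+3H\delta\rho+\rho\,\delta\cK+\rho^{(b)}\vartheta=\dot B\left(\dot\chi\,\delta\dot\chi-m^2V_\chi\delta\chi\right),\qquad \dot\vartheta+2H\vartheta=0 .
\end{align}
The curvature and shear of the slices follow from the constraints. No coefficient is singular at the crossing, and $\chi$ propagates at the speed of light. Define
\[
\mathcal N=|\delta\dot\chi|^2+\left(\frac{\kappa^2}{a^2}+m^2\right)|\delta\chi|^2+|\delta\cK|^2+\frac{|\delta\rho|^2}{m^2}+|\vartheta|^2 .
\]
In $\dot{\mathcal N}$ the terms $\kappa^2\,{\rm Re}(\delta\chi^*\delta\dot\chi)$ cancel. The only remaining term containing $\kappa$ is $-2H\kappa^2|\delta\chi|^2/a^2\leq0$. Hence $\dot{\mathcal N}\leq C(t)\,\mathcal N$, where $C$ is continuous for $t>0$ and independent of $\kappa$, and so
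\[
\mathcal N(t_2)\leq\mathcal N(t_1)\exp\int_{t_1}^{t_2}C\,dt\qquad(0<t_1<t_2).
\]
The growth over any finite time is thus bounded uniformly in the wave number. This allows the ordinary Jeans growth of dust and excludes a gradient instability.

\end{document}
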